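\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\bC{\mathbb{C}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fe{\mathfrak{e}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fu{\mathfrak{u}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cvx}{cvx}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Fil}{Fil}

\title[Exact criteria for Kirwan surjectivity]{Exact criteria for Kirwan surjectivity: isoparametric submanifolds and symplectic quotients over the integers}
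\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
We give necessary and sufficient conditions for Kirwan surjectivity in two situations where it can fail. The first is Terng's projection $\mu$ of an isoparametric submanifold with multiplicities greater than 1. The rational Kirwan map is onto exactly when, at each point of the level set, the rank of $d\mu$ is at most the dimension of the orbit of a maximal torus. This solves a problem of Mare: for a real flag manifold, surjectivity holds if and only if all roots parallel to the smallest face containing the level have even multiplicity. The second is a Hamiltonian action of a compact connected Lie group, not necessarily abelian, where the group and the manifold have torsion-free cohomology. At a regular level, the Kirwan map is onto with integer coefficients if and only if all stabilizers on the level set have periodic cohomology.
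\end{abstract}
\maketitle

\section{Introduction}

Most computations of the cohomology of a symplectic quotient start from the following result.

\begin{theorem}{\rm (Kirwan [K])} Let a compact connected Lie group $U$ act on a compact symplectic manifold $M$ with moment map $\mu$. Then the restriction $H^*_U(M,\Q)\to H^*_U(\mu^{-1}(0),\Q)$ is surjective.
\end{theorem}

We ask what remains of this theorem without the symplectic form, and what remains of it with integer coefficients. One method answers both questions.

The first question comes from the convexity theorem of Terng [T]. Let $M_0\subset\R^{n+k}$ be a compact isoparametric submanifold, $V=\nu_q(M_0)$ one of its normal spaces, and $M$ either $M_0$ or a parallel manifold (see section 2). Terng proved that the orthogonal projection $\mu:M\to V$ has a convex polytope as image. Mare [M] proved that the levels of $\mu$ are connected when all multiplicities are at least 2. He then asked [M, section 5] whether Kirwan's theorem also holds when $M$ is a real flag manifold. He found a sufficient condition, and verified it for the symmetric space $SU(2n)/Sp(n)$. Our first result gives the exact condition, and does not assume homogeneity.

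\begin{theorem}\label{main} Assume that all multiplicities of $M_0$ are at least 2. Let $H\subset O(n+k)$ be a compact connected group which preserves $M_0$ and fixes $V$ pointwise, and let $T\subset H$ be a maximal torus. For any $a\in V$ the following hold.

(i) The map $\kappa:H^*_H(M,\Q)\to H^*_H(\mu^{-1}(a),\Q)$ is surjective if and only if
$$\rank d\mu_x\le \dim (T.x)\quad\text{for all } x\in\mu^{-1}(a).$$

(ii) In that case, $\ker\kappa=\sum_{\xi\in V}J_\xi$, where $J_\xi$ consists of the classes which vanish on $\{x\in M:\langle\mu(x)-a,\xi\rangle\le0\}$.
\end{theorem}

For real flag manifolds the relevant group is the centralizer $K_0$ of $V$ (see section \ref{flag}), and we obtain the complete answer to Mare's problem.

\begin{theorem}\label{parity} Let $M$ be a real flag manifold of a symmetric space whose multiplicities are all at least 2. Let $a\in\mu(M)$, and let $\Phi$ be the smallest face of the polytope $\mu(M)$ containing $a$. Then
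$$\kappa:H^*_{K_0}(M,\Q)\to H^*_{K_0}(\mu^{-1}(a),\Q)$$
is surjective if and only if every root parallel to $\Phi$ has even multiplicity.
\end{theorem}

We turn to the second question. If $0$ is a regular value of a moment map, then $H^*_U(\mu^{-1}(0),\Z)$ is the integral cohomology of the symplectic quotient, regarded as an orbifold. Integral surjectivity is known for circle actions whose fixed set has torsion-free cohomology (Tolman and Weitsman [TW, section 6]). Pomerleano and Teleman [PoT] proved it for every $U$ and $M$ after inverting the orders of the stabilizers. At the primes dividing these orders it can fail. Luo, Matsumura, and Moore [LMM] discuss this for toric orbifolds, where they express surjectivity as the vanishing of a Tor group. The next theorem decides what happens at these primes.

\begin{theorem}\label{integral} Let a compact connected Lie group $U$ act on a compact connected symplectic manifold $M$ with moment map $\mu$, and let $0$ be a regular value of $\mu$.

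(i) Let $p$ be a prime such that $H^*(M,\Z)$ and $H^*(U,\Z)$ have no $p$-torsion. The Kirwan map with coefficients in $\Z_{(p)}$ is surjective if and only if no stabilizer $U_x$, $x\in\mu^{-1}(0)$, contains $\Z/p\times\Z/p$.

(ii) If $H^*(M,\Z)$ and $H^*(U,\Z)$ are torsion-free, then
$$\kappa:H^*_U(M,\Z)\to H^*_U(\mu^{-1}(0),\Z)$$
is surjective if and only if all the finite groups $U_x$, $x\in\mu^{-1}(0)$, have periodic cohomology.
\end{theorem}

For instance, $U$ can be any product of tori and groups $U(n)$, $SU(n)$, $Sp(n)$, and $M$ any product of complex projective spaces or complex flag manifolds.

\medskip
\noindent{\bf Remarks.} (a) The proofs do not use the function $\|\mu-a\|^2$. They recover the cohomology of a level from that of the preimages of all half-spaces, through a spectral sequence. This is a form of Fourier--Sato inversion [KS, section 3.7]; Agrachev [Ag] used a similar spectral sequence for quadratic maps. We locate its first nonzero column by means of the acyclicity lemma of Peskine and Szpiro [PS], and then show that a class in this column survives.

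(b) Depth arguments of this kind were brought into equivariant cohomology by Atiyah and Bredon, for the filtration by orbit dimension (see [AFP]). Franz and Puppe [FP] found that, in that setting, integer coefficients allow one finite cyclic factor in the stabilizers. The idea of reaching integral Kirwan surjectivity through Morava $K$-theory, which we use in Proposition \ref{empty}, is due to Pomerleano and Teleman.

(c) Theorem \ref{integral} needs a torsion hypothesis on $M$. Suppose that $M$ is as in (ii) and that $H^*_U(\mu^{-1}(0),\Z)$ has $p$-torsion. Multiply $M$ by a symplectic manifold with $p$-torsion and trivial action. Then the Tor term in the K\"unneth formula for the level set is not reached.

(d) Theorems \ref{main} and \ref{parity} include the singular levels. We do not treat singular levels in Theorem \ref{integral}, nor multiplicity 1 in Theorem \ref{main}.

\section{Height functions on isoparametric submanifolds}

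Our references for this section are [PT, chapter 6] and [HPT]. We may assume that $M_0$ is connected, full, and contained in a sphere about the origin. Then
$$\R^{n+k}=V\oplus E_1\oplus\dots\oplus E_r,$$
where the $E_i$ are the curvature spaces at $q$. Their dimensions $m_i$ are the {\it multiplicities}. Let $\eta_i\in V$ be the principal curvature vectors, $\ell_i=\eta_i^\perp\subset V$ the focal hyperplanes, and $s_i$ the reflection in $\ell_i$. The $s_i$ generate the Weyl group $W$, and conjugate reflections have equal multiplicities.

A {\it parallel manifold} is the image $M$ of an end-point map $\pi_\zeta(x)=x+\zeta(x)$, where $\zeta$ is a parallel normal field on $M_0$. The set $M\cap V$ is a $W$-orbit, and $\mu(M)=\cvx(M\cap V)$. For $y\in M\cap V$, the manifold $M$ contains the {\it curvature sphere}, which is the sphere in $y+\R\eta_i+E_i$ having $y$ and $s_iy$ as antipodal points.

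Assume from now on that all $m_i\ge2$, and let $T$ and $a$ be as in Theorem \ref{main}. The torus $T$ preserves $M$, $\mu$, and each $E_i$. Put
$$F=\mu^{-1}(a),\qquad h_\xi=\langle\mu-a,\xi\rangle,\qquad \fb_x=\{\xi\in V:(dh_\xi)_x=0\}.$$
Thus $\fb_x$ is the orthogonal complement of the image of $d\mu_x$. Throughout the paper we use \v Cech cohomology.

\begin{proposition}\label{basic}
(a) Each $h_\xi$ is a Morse--Bott function with orientable critical manifolds.

(b) Only finitely many subspaces $\fb_x$ occur. For each $x\in M$ there is an orthogonal decomposition $T_xM=\bigoplus_{\lambda\in\fb_x}\fe_\lambda$ such that $\Hess_x(h_\xi)$ is multiplication by $\langle\lambda,\xi\rangle$ on $\fe_\lambda$, for all $\xi\in\fb_x$. If $\lambda\ne0$, then $d\mu_x(\fe_\lambda)=0$.

(c) The map $H^*_T(M,\Q)\to H^*(\{h_\xi\le c\},\Q)$ is onto for all $\xi\in V$, $c\in\R$.
\end{proposition}

\begin{proof} For $b\in V$, let $L_b\subset V$ be the intersection of those $\ell_i$ which contain $b$. The critical manifolds of $h_b$ on $M_0$ are slices. A slice is an isoparametric submanifold whose multiplicities are among the $m_i$. At a point $z$ of such a slice we have $L_b\subset\nu_z(M_0)$, and the curvature spaces are of two kinds (see [M, Lemma 4.1 and the proof of Proposition 4.3]). Those of the first kind span the tangent space of the slice, and the shape operators $A_\xi$, $\xi\in L_b$, vanish on them. Those of the second kind are perpendicular to $V$, and $A_b$ is invertible on them.

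Let $x\in M$ be critical for $h_b$. Take a point $z$ of the fiber $\pi_\zeta^{-1}(x)$ which is critical for $h_b$ on that fiber. The space $T_zM_0$ is the sum of the tangent space of the fiber and of $T_xM$, so $z$ is critical on $M_0$. Moreover, $T_xM$ is a sum of curvature spaces at $z$, and the shape operator of $M$ in a direction $\xi\in\nu_z(M_0)$ is $A_\xi(1-A_\zeta)^{-1}$. If $b$ is generic in $\fb_x$, then $\fb_x\subset L_b\subset\fb_x$, and (b) follows.

The same description shows that the critical manifolds of $h_b$ on $M$ are parallel manifolds of slices, and that they are nondegenerate. The indices of a Morse height function on such a manifold are sums of multiplicities, so none equals 1. The manifold is therefore simply connected. This proves (a); the case $b=0$ shows that $M$ is orientable.

By [HPT], the Morse height functions on $M$ are perfect over $\Z$, and $H_*(M,\Z)$ is spanned by Bott--Samelson cycles. These are orientable iterated bundles of curvature spheres, starting from points of $V$, so they are $T$-manifolds mapped equivariantly to $M$. Their equivariant Poincar\'e duals show that $H_T^*(M,\Q)\to H^*(M,\Q)$ is onto. By perfection, (c) holds for regular sublevel sets of Morse height functions. Any set $\{h_\xi\le c\}$ is a decreasing intersection of such sets, so (c) follows from the continuity of \v Cech cohomology.
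\end{proof}

Let $S\subset T$ be a subtorus and $N$ a component of the fixed set $M^S$. The gradient of each $h_\xi$ is tangent to $N$. Hence $\mu$ and $\mu|_N$ have the same spaces $\fb_x$, and (a) and (b) also hold for $N$. Consider the convex cone
$$\Gamma_N=\{\xi\in V:h_\xi\ge0\text{ on }N\}.$$

\begin{lemma}\label{regular} If $a\notin\cvx\mu(N)$, then $\Gamma_N$ spans $V$. Otherwise $F\cap N$ is nonempty, and $\fb_x=\Span\Gamma_N$ at every $x\in F\cap N$ where $\rank d\mu$ attains its maximum over $F\cap N$.
\end{lemma}

\begin{proof} The first statement follows by separating $a$ from $\cvx\mu(N)$. Assume $a\in\cvx\mu(N)$.

We first show that $N\cap Y$ is connected for every $Y=\{h_\xi\le c\}$. By (c) and the Leray--Hirsch theorem, $H^*_S(M,\Q)\to H_S^*(Y,\Q)$ is onto. By the localization theorem, every locally constant function on $Y^S$ becomes the restriction of a class on $M$ after multiplication by a nonzero element of $H^*(BS,\Q)$. But a class on $M$ has the same restriction to all points of $N$. So the function is constant on $N\cap Y$. Since $h_\xi$ is a Morse--Bott function, we deduce:
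\begin{equation}\label{local}
\text{a critical point of $h_\xi|_N$ of index 0 is a global minimum of $h_\xi|_N$.}
\end{equation}

Let $x$ minimize $\|\mu-a\|^2$ on $N$, and put $b=\mu(x)-a$. Then $b\in\fb_x$, and
$$\|d\mu_x(v)\|^2+\Hess_x(h_b)(v,v)\ge0,\qquad v\in T_xN.$$
By (b), the Hessian of $h_b|_N$ is positive semidefinite. By (\ref{local}), $h_b\ge\|b\|^2$ on $N$. As $a\in\cvx\mu(N)$, this forces $b=0$. Thus $F\cap N\neq\emptyset$.

Now let $x\in F\cap N$ have maximal rank. Clearly $\Gamma_N\subset\fb_x$. Consider the nonzero $\lambda$ which occur in $T_xN$. If they lie in an open half-space, then (\ref{local}) shows that $\Gamma_N$ contains a nonempty open subset of $\fb_x$, and we are done.

Otherwise some of them satisfy a relation $\sum c_j\lambda_j=0$ with all $c_j>0$. Let $\fc\subsetneq\fb_x$ be the orthogonal complement of these $\lambda_j$ in $\fb_x$. Choose $\xi\in\fc$ outside every $\fb_y$ which does not contain $\fc$, and let $P$ be the critical manifold of $h_\xi|_N$ through $x$. Then $\fc\subset\fb_y$ for all $y\in P$, so on $P$ we can write
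$$\mu-a=(\mu_1,\mu_2)\in\fb_x^\perp\oplus\Span\{\lambda_j\}.$$
The space $T_xP$ contains $\fe_0\cap T_xN$, so $\mu_1$ is a submersion at $x$. The tangent space of $\mu_1^{-1}(0)$ at $x$ contains unit vectors $v_j\in\fe_{\lambda_j}$. In a chart of $\mu_1^{-1}(0)$ centered at $x$, the map $(t,w)\mapsto t^{-2}\mu_2(tw)$ extends smoothly to $t=0$, where it equals
$$Q(w)=\tfrac12\sum_\lambda\|w_\lambda\|^2\lambda.$$
The vector $v=\sum\sqrt{c_j}\,v_j$ satisfies $Q(v)=0$, and $dQ_v$ is onto. By the implicit function theorem, $\mu_2$ has a regular zero on $\mu_1^{-1}(0)$ near $x$. At this point of $F\cap N$ the rank of $d\mu$ is at least $k-\dim\fc$. This contradicts the choice of $x$.
\end{proof}

\section{The half-space spectral sequence}\label{ss}

In this section $T$ is a torus of dimension $d$, the coefficient ring $\Lambda$ is $\Q$ or $\Z_{(p)}$, and $R=H^*(BT,\Lambda)=\Lambda[x_1,\dots,x_d]$. We consider a closed $T$-manifold $M$, a euclidean $T$-module $V$, and a smooth equivariant map $\mu:M\to V$, and we put $F=\mu^{-1}(0)$. There is also a proper map $\varpi:V\to B$, of one of two types.
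\begin{itemize}
\item[(A)] $T$ acts trivially on $V$, $B=V$, and $\varpi$ is the identity.
\item[(B)] $V=\fu$ is the Lie algebra of a compact connected group $U$ with maximal torus $T$, $B\subset\ft$ is a closed Weyl chamber, and $\varpi$ is the orbit map.
\end{itemize}
We write $k=\dim B$ and define
$$Z=\{(x,\xi)\in M\times V:\langle\mu(x),\xi\rangle\le0\}.$$
This space maps properly to $B$ through $\varpi$. Denote the fibers by $Z_b$; note that $Z_0=M$. We assume:
\begin{itemize}
\item[$(*)$] for every $b\in B$, the $\Lambda$-module $H^*(Z_b)$ is finitely generated and free, and $H^*_T(M\times\varpi^{-1}(b))\to H^*(Z_b)$ is onto.
\end{itemize}

In any bounded range of degrees, equivariant cohomology is computed with $ET_m=(S^{2m+1})^d$ for large $m$. This also defines the version $H^*_{T,c}$ with compact supports. The Leray spectral sequence of $Z\to B$ reads
\begin{equation}\label{leray}
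E_2^{i,j}=H^i_c(B,\cA^j)\Longrightarrow H^{i+j}_{T,c}(Z),\qquad 0\le i\le k,
\end{equation}
where the sheaf $\cA=\bigoplus\cA^j$ has stalks $H^*_T(Z_b)$. We write $E_r^i=\bigoplus_jE_r^{i,j}$ for the columns, and $\Fil^i$ for the decreasing filtration of the abutment. Let $\cC$ be the sheaf obtained in the same way from $M\times V$. By $(*)$ and Leray--Hirsch, the stalks of $\cA$ are finitely generated free $R$-modules, and $\cC\to\cA$ is onto. The same holds for each subtorus of $T$.

\begin{lemma}\label{image} Up to a shift by $\dim V$, we have $H^*_{T,c}(Z)\simeq H^*_T(F)$, and $\Fil^k$ corresponds to the image of $\kappa:H^*_T(M)\to H_T^*(F)$. Hence $\kappa$ is onto if and only if $E^i_\infty=0$ for all $i<k$.
\end{lemma}

\begin{proof} If $(x,\xi)\in Z$ and $x\notin F$, then $\xi=\xi'-t\mu(x)$ with $\xi'\perp\mu(x)$ and $t\ge0$. So $Z\setminus(F\times V)$ has a factor $[0,\infty)$, and its compactly supported cohomology vanishes. Thus $H^*_{T,c}(Z)\simeq H^*_{T,c}(F\times V)$. The Thom isomorphism now identifies $\kappa$ with the restriction $H^*_{T,c}(M\times V)\to H^*_{T,c}(Z)$.

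The map $H_c^k(B,\cC)\to H^k_c(B,\cA)$ is onto, since $k=\dim B$. So it is enough to show that $H_c^i(B,\cC)=0$ for $i<k$. In case (A) the sheaf $\cC$ is constant. In case (B) we have $\cC_b=H_T^*(M)\otimes_RH^*_T(U/U_b)$. The second factor has as a basis the equivariant Schubert classes of $U/T$ indexed by those Weyl group elements $w$ for which $b$ lies in
$$B_w=\{b\in B:\alpha(b)>0\text{ for all simple roots $\alpha$ with }w\alpha<0\}.$$
So $\cC$ is a direct sum of constant sheaves on the sets $B_w$, extended by zero. If $w$ is the longest element, then $B_w\simeq\R^k$. Otherwise $B_w$ has a factor $[0,\infty)$.
\end{proof}

We recall the localization theorem, with a proof that works in any complex oriented theory. Let $S\subset T$ be a closed subgroup and $Y\subset M\times V$ a closed invariant set. Embed $M\times V$ in a complex representation of $T$, and project along the $S$-fixed subspace. This maps $Y\setminus Y^S$ equivariantly to the nonzero vectors of a sum of characters which are nontrivial on $S$. The product $e$ of the Euler classes of these characters therefore vanishes on $Y\setminus Y^S$. Hence $e$ kills the kernel and the cokernel of $H^*_{T,c}(Y)\to H^*_{T,c}(Y^S)$, and likewise for $H^*_{S,c}$.

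Let $\fq\subset R$ be a prime ideal, with residue field $k(\fq)$. The characters whose Euler classes lie in $\fq$ form a group. It is the group of characters trivial on a certain closed subgroup $S=S(\fq)$ of $T$. There are two possibilities:
\begin{equation}\label{height}
\begin{array}{lll}
\fq\cap\Lambda=0, & S\text{ is a subtorus}, & \height\fq\ge d-\dim S;\\[2pt]
p\in\fq, & S\simeq(\Z/p)^s, & \height\fq\ge d-s+1.
\end{array}
\end{equation}
The set $Z^S$ is the disjoint union of the sets $Z\cap(N\times V^S)$, where $N$ runs over the components of $M^S$. Let $\cA_N$ be the corresponding sheaves on $B$. Since $e\notin\fq$, we get
\begin{equation}\label{loc}
\cA\otimes_Rk(\fq)\simeq\bigoplus_N\cA_N\otimes_Rk(\fq).
\end{equation}

The next two lemmas bound the first nonzero column of (\ref{leray}) from below. The first is a version of the acyclicity lemma.

\begin{lemma}\label{acyclic} Let $R$ be any regular noetherian ring and $\cA$ any sheaf of $R$-modules on $B$ with free stalks. Let $i$ be minimal with $H^i_c(B,\cA)\ne0$, and let $\fq$ be an associated prime of this module. Then
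$$H_c^{i-\height\fq}(B,\cA\otimes_R k(\fq))\ne0.$$
\end{lemma}

\begin{proof} Let $u_1,\dots,u_h$ be a regular system of parameters of $R_\fq$, and put $\cA_j=\cA_\fq/(u_1,\dots,u_j)$. Multiplication by $u_j$ gives exact sequences $0\to\cA_{j-1}\to\cA_{j-1}\to\cA_j\to0$. By induction, $H^*_c(B,\cA_j)$ vanishes below degree $i-j$. In that degree it is the submodule of $H^i_c(B,\cA)_\fq$ killed by $u_1,\dots,u_j$. For $j=h$ this is nonzero, since $\fq$ is associated.
\end{proof}

\begin{lemma}\label{monotone} Suppose that $B=B'\times\R^c$, and let $v_1,\dots,v_c$ be the standard basis of $\R^c$. Let $\mathcal E$ be a sheaf of vector spaces with finite dimensional stalks, pulled back from $B'$. Let $\cJ\subset\mathcal E$ be a subsheaf with $\cJ_b\subset\cJ_{b+tv_j}$ for all $b$, $j$, and $t\ge0$. Then $H^i_c(B,\mathcal E/\cJ)=0$ for $i<c$.
\end{lemma}

\begin{proof} Let $\rho$ be the projection along $v_c$. On each fiber of $\rho$, the sheaf $\mathcal E$ is constant and the stalks of $\cJ$ form an increasing chain. A basis adapted to this chain splits $\mathcal E/\cJ$ on the fiber into constant sheaves on the whole line and on closed half-lines. The latter have no compactly supported cohomology. Hence $R^j\rho_!(\mathcal E/\cJ)=0$ for $j\ne1$, and $R^1\rho_!(\mathcal E/\cJ)$ is the quotient of $R^1\rho_!\mathcal E$ by the subsheaf with stalks $\bigcup_t\cJ_{b+tv_c}$. This quotient satisfies the hypothesis with $c-1$ in place of $c$, and we conclude by induction.
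\end{proof}

The last result of this section produces classes outside the image of $\kappa$. It concerns a subgroup $S\subset T$ and a number $h$ of one of the following kinds: either $\Lambda=\Q$, $S$ is a subtorus, and $h=d-\dim S$; or $\Lambda=\Z_{(p)}$, $S\simeq(\Z/p)^s$, and $h=d-s+1$.

\begin{proposition}\label{survive} Let $N$ be a component of $M^S$, and $P\subset N$ a closed orientable submanifold containing $F\cap N$. Let $V^S=V'\oplus\fb$ be an orthogonal decomposition, with $\fb=0$ in case {\rm (B)}, and put $c=\dim\fb$. Suppose that $\mu(P)\subset V'$, and that $\mu:P\to V'$ is a submersion at some point $x\in F\cap N$. If $E_2^i=0$ for $i<c+h$, then $E_\infty^{c+h}\ne0$.
\end{proposition}

\begin{proof} Let $\F$ be $\Q$ for the first kind of subgroup and $\F_p$ for the second.

{\it Step 1: the filtration of $H^*_{S,c}(Z,\F)$ satisfies $\Fil^{c+1}\neq H^*_{S,c}(Z,\F)$.} Choose a chart $\R^l\times V'$ of $P$ around $x$ in which $\mu(y,z)$ is a positive multiple of $z$. The part of $Z_P=Z\cap(P\times V^S)$ over this chart is $\R^l\times Q\times\fb$, where
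$$Q=\{(z,\xi)\in V'\times V':\langle z,\xi\rangle\le0\}.$$
As in the proof of Lemma \ref{image}, the restriction $H_c^*(Q)\to H^*_c(V'\times0)$ is an isomorphism. Extend a generator of $H^*_c(\R^l\times Q\times\fb,\F)$ by zero to a class $\theta\in H^*_c(Z_P,\F)$. Its restriction to $P\times\fb$ is a class of top degree, which is nonzero because $P$ is orientable.

Up to a shift, $H^*_c(Z^S)\to H^*_c(Z_P)$ is the map $H^*(F^S)\to H^*(F\cap N)$, so it is onto. By localization, $e\otimes\theta$ is the restriction of a class in $H^*_{S,c}(Z,\F)$. This class is nonzero on $P\times\fb$, because $e\ne0$ in $H^*(BS,\F)$. On the other hand, $P\times\fb$ lies over a $c$-dimensional subspace, so $\Fil^{c+1}$ restricts to zero on it.

{\it Step 2: passage to a torus.} If $S$ is a subtorus, put $T_0=S$. Otherwise let $T_0\subset T$ be an $s$-dimensional subtorus containing $S$. In that case $H^*(BS,\F_p)\to H^*(T_0/S,\F_p)$ is onto. By Leray--Hirsch, the image of $H^*_{T_0,c}(Z,\F_p)$ then generates $H^*_{S,c}(Z,\F_p)$ as a module over $H^*(BS,\F_p)$. In both cases, the conclusion of Step 1 holds for $T_0$ as well.

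{\it Step 3: passage from $(T_0,\F)$ to $(T,\Lambda)$.} We do this in $h$ moves. If $\F=\F_p$, the first move changes the coefficients to $\Lambda$. Every other move enlarges the torus by one dimension. Let $\cF_0,\dots,\cF_h$ be the derived direct images on $B$ of the constant sheaves on the corresponding Borel constructions of $Z$. The Bockstein and Gysin sequences come from exact triangles
\begin{equation}\label{triangle}
\cF_t[-\epsilon]\stackrel{u}{\longrightarrow}\cF_t\longrightarrow\cF_{t-1}\longrightarrow,
\end{equation}
where either $u=p$ and $\epsilon=0$, or $u$ is a nonzero linear form and $\epsilon=2$. By freeness of the stalks, $u$ is injective on the cohomology sheaves. So we have exact sequences
\begin{equation}\label{short}
0\to\cH^{j-\epsilon}\cF_t\to\cH^j\cF_t\to\cH^j\cF_{t-1}\to0.
\end{equation}
Descending induction on $t$ gives $E_2^i(\cF_t)=0$ for $i<c+t$. It follows that the connecting map
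$$\partial:E_2^{c+t-1}(\cF_{t-1})\to E_2^{c+t}(\cF_t)$$
is injective, and that $E^{c+t}_\infty(\cF_t)$ is the group of permanent cycles in $E_2^{c+t}(\cF_t)$. By Step 2, $E^c_\infty(\cF_0)\ne0$.

It remains to see that $\partial$ preserves permanent cycles. For any complex $\cF$, the permanent cycles in $E_2^{i,j}$ form the image of
$$H_c^{i+j}(B,\tau_{\le j}\cF)\to H^i_c(B,\cH^j\cF).$$
Represent (\ref{triangle}) by a short exact sequence of complexes. Its connecting maps on cohomology sheaves vanish, so the truncations $\tau_{\le j}$ again form a short exact sequence, which maps to (\ref{short}) placed in degree $j$. The claim follows from the naturality of connecting maps.
\end{proof}

\section{Proof of Theorem \ref{main}}

For a compact $H$-space $Y$, the Leray--Hirsch theorem gives an isomorphism $H_T^*(Y,\Q)\simeq H_H^*(Y,\Q)\otimes H^*(H/T,\Q)$ which is natural in $Y$. So it is enough to prove the theorem for $H=T$. We apply section \ref{ss} to the map $\mu-a$, in case (A) and with $\Lambda=\Q$. Condition $(*)$ is Proposition \ref{basic} (c). Let $\delta$ be the largest of $0$ and the numbers
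$$\rank d\mu_x-\dim(T.x),\qquad x\in F.$$

\begin{proposition}\label{columns} We have $E_2^i=0$ for $i<k-\delta$. If $\delta>0$, then $E_\infty^{k-\delta}\ne0$.
\end{proposition}

\begin{proof} Let $E_2^i$ be the first nonzero column, $\fq$ an associated prime of it, and $S=S(\fq)$. By Lemma \ref{acyclic} and (\ref{loc}), some component $N$ of $M^S$ satisfies
$$H_c^{i-\height\fq}(V,\cA_N\otimes k(\fq))\ne0.$$
By (\ref{loc}), the sheaf $\cA_N\otimes k(\fq)$ is a quotient of the constant sheaf $H^*_T(M)\otimes k(\fq)$. The set $N\cap\{h_\xi\le0\}$ shrinks when an element of $\Gamma_N$ is added to $\xi$, so the kernel grows. Apply Lemma \ref{monotone} with a basis of $\Span\Gamma_N$ contained in $\Gamma_N$. Together with (\ref{height}), this gives
$$i\ge\dim\Gamma_N+\dim(T/S).$$
By Lemma \ref{regular}, either $\dim\Gamma_N=k$, or $\dim\Gamma_N=k-\rank d\mu_x$ for some $x\in F\cap N$. In the second case $\dim(T/S)\ge\dim(T.x)$. In both cases $i\ge k-\delta$.

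Now suppose $\delta>0$. Choose $x\in F$ at which $\delta$ is attained. Let $S$ be the identity component of its stabilizer, and $N$ the component of $M^S$ containing it. No orbit in $N$ has larger dimension than $T.x$, so $x$ has maximal rank in $F\cap N$. By Lemma \ref{regular}, $\Gamma_N$ spans $\fb=\fb_x$.

Take $\xi$ in the relative interior of $\Gamma_N$, and let $P=N\cap h_\xi^{-1}(0)$. This is the minimum set of $h_\xi|_N$, so it is a closed orientable submanifold, and it contains $F\cap N$. For every small $\xi'\in\fb$ both $\xi\pm\xi'$ lie in $\Gamma_N$, so $h_{\xi'}$ vanishes on $P$. Thus $\mu-a$ maps $P$ to $\fb^\perp$. It is a submersion at $x$, because $T_xP$ contains $\fe_0\cap T_xN$. Proposition \ref{survive} applies, with
$$c+h=(k-\rank d\mu_x)+\dim(T.x)=k-\delta.$$
\end{proof}

{\it Proof of Theorem \ref{main}.} Part (i) follows from Proposition \ref{columns} and Lemma \ref{image}. For (ii), let $\cJ$ be the kernel of $\cC\to\cA$, whose stalks are the ideals $J_\xi$. Since $\delta=0$, the spectral sequence has only one column. So $\ker\kappa$ is the image of
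$$H^k_c(V,\cJ)\to H^k_c(V,\cC)=H^*_T(M).$$
For $\gamma\in H^*_T(M)$, the set $O_\gamma=\{\xi:\gamma\in J_\xi\}$ is open. The sheaf $\cJ$ is a quotient of the direct sum of the constant sheaves $\Q\gamma$ on the sets $O_\gamma$, extended by zero. The functor $H^k_c$ is right exact, and $H^k_c(O_\gamma)\to H^k_c(V)$ is onto whenever $O_\gamma\neq\emptyset$. Hence the image is $\sum_\xi J_\xi$. \hfill$\square$

\section{Real flag manifolds and the parity of the multiplicities}\label{flag}

The obstruction in Theorem \ref{parity} is present for every isoparametric submanifold and every connected group. Let $\Phi$ be the smallest face of $\mu(M)$ containing $a$, and $D\subset V$ the linear subspace parallel to $\Phi$.

\begin{proposition}\label{odd} In the situation of Theorem \ref{main}, suppose that $\eta_i\in D$ for some $i$ with $m_i$ odd. Then $\kappa$ is not surjective.
\end{proposition}

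\begin{proof} We use the standard description of the faces of the convex hull of a $W$-orbit. The $\eta_i$ which lie in $D$ span $D$, and the group $W_\Phi$ generated by the corresponding reflections is transitive on the vertices of $\Phi$. Let $s_j$, $j\in J$, be simple reflections for $W_\Phi$, so that $|J|=\dim D$. Every reflection of $W_\Phi$ is conjugate to one of these, so $m_j$ is odd for some $j\in J$.

For each $j\in J$, choose a weight $\chi_j$ of $T$ on $E_j\otimes\bC$. When $m_j$ is odd, we can and do choose the trivial weight. Let $S$ be the identity component of $\bigcap_j\ker\chi_j$. Then $\dim(T/S)<\dim D$.

The group $S$ fixes a nonzero vector of each $E_j$, $j\in J$. For $y\in M\cap V$, it therefore fixes a half-circle from $y$ to $s_jy$ on the curvature sphere. So all vertices of $\Phi$ lie in a single component $N$ of $M^S$. As $a$ is in the relative interior of $\Phi$, we get $a\in\cvx\mu(N)$ and $\Gamma_N\subset D^\perp$. Lemma \ref{regular} gives $x\in F\cap N$ with
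$$\rank d\mu_x\ge\dim D>\dim(T/S)\ge\dim(T.x).$$
Now apply Theorem \ref{main}.
\end{proof}

Let $G/K$ be a symmetric space of non-compact type, with $G$ connected. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, $\tau$ the Cartan involution, and $\fa\subset\fp$ a maximal abelian subspace. The {\it real flag manifolds} are the $K$-orbits in $\fp$. The principal orbits are isoparametric, with $V=\fa$, and the other orbits are parallel to them. The vectors $\eta_i$ are proportional to the indivisible restricted roots $\alpha$. As in [M], the multiplicity of the root $\alpha$ (and of $2\alpha$) means
$$m_\alpha=\dim\fg_\alpha+\dim\fg_{2\alpha}.$$
Put $K_0=Z_K(\fa)$. If all $m_\alpha\ge2$, then $K/K_0$ is simply connected, so $K_0$ is connected. Note that $\fb_x=\{\xi\in\fa:[\xi,x]=0\}$.

\medskip
{\it Proof of Theorem \ref{parity}.} By Proposition \ref{odd}, we may assume that $m_\alpha$ is even for all $\alpha$ parallel to $\Phi$. Let $T$ be a maximal torus of $K_0$. Then $\ft\oplus\fa$ is a Cartan subalgebra of $\fg$. Take $x\in F$, and let $\fs\subset\ft$ be the Lie algebra of its stabilizer. Let $\Psi$ be the set of roots of $\fg\otimes\bC$ which vanish on $\fs\oplus D^\perp$. This is a root system, and it is invariant under $\tau$.

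We claim that no root in $\Psi$ vanishes on $\ft$. The involution $-\tau$ permutes the roots which restrict to a given restricted root $\lambda$, and it fixes only those which vanish on $\ft$. So $\dim\fg_\lambda$ is odd exactly when $\lambda$, extended by zero on $\ft$, is a root of $\fg\otimes\bC$. This cannot happen for both $\alpha$ and $2\alpha$, because the root system of $\fg\otimes\bC$ is reduced. If $m_\alpha$ is even, it therefore happens for neither. This proves the claim.

Consequently a generic element of $\sqrt{-1}\,\ft$ defines a positive system in $\Psi$, and $\tau$ permutes its simple roots. So the trace of $\tau$ on the span of $\Psi$ is nonnegative, which means that
$$\dim\Span(\Psi|_\fa)\le\dim\Span(\Psi|_\ft).$$
The right side is at most $\dim(\ft/\fs)=\dim(T.x)$.

The image of $d\mu_x$ is a linear subspace of the tangent cone of $\mu(M)$ at $a$, so it lies in $D$. Thus $x$ commutes with $\fs\oplus D^\perp$. It therefore lies in the sum of the Cartan subalgebra and the root spaces of $\Psi$. Any $\xi\in\fa$ annihilated by $\Psi$ then belongs to $\fb_x$, and so
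$$\rank d\mu_x\le\dim\Span(\Psi|_\fa)\le\dim(T.x).$$
Theorem \ref{main} completes the proof. \hfill$\square$

\medskip
The multiplicities are listed in [H, chapter X]. We name the irreducible spaces with all $m_\alpha\geq 2$ by their compact duals. The Kirwan map is onto at every level for
\begin{itemize}
\item compact simple Lie groups, $SU(2n)/Sp(n)$, $E_6/F_4$, and $S^{2n+1}$.
\end{itemize}
It fails to be onto at every interior level for all the remaining ones:
\begin{itemize}
\item $SU(m+n)/S(U(m)\times U(n))$ with $m>n$, $Sp(m+n)/Sp(m)\times Sp(n)$, $SO(4n+2)/U(2n+1)$, $E_6/Spin(10)U(1)$, $F_4/Spin(9)$, and $S^{2n}$ with $n\ge2$.
\end{itemize}

{\bf Example 1.} Mare observed that his sufficient condition does not apply to $\bC P^2$. Here $M=S^3$, the group $K_0$ is a circle, and its fixed set is a great circle. An interior level is a 2-sphere containing two fixed points, at which $d\mu$ has rank 1. A class on the level with different values at these two points does not extend to $M$.

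{\bf Example 2.} For $E_6/F_4$, the group $K_0=Spin(8)$ acts with finite kernel on each of the three root spaces. No circle fixes a root space, so Mare's condition again does not apply. This time $\kappa$ is onto at every level, and Theorem \ref{main} (ii) presents the equivariant cohomology ring of the level.

{\bf Example 3.} The hypersurfaces of Ferus, Karcher, and M\"unzner [FKM] have multiplicities $m$ and $l-m-1$, where $l$ is even if $m\ge2$. When both multiplicities are at least 2, one of them is odd. By Proposition \ref{odd}, no choice of $H$ makes $\kappa$ surjective at an interior level.

\section{Proof of Theorem \ref{integral}}

Let $M$ be a compact connected Hamiltonian $U$-manifold, and identify $\fu^*$ with $V=\fu$. We are in case (B) of section \ref{ss}, with $k=d$ and $\Lambda=\Z_{(p)}$. For the moment we assume only that
\begin{equation}\label{tf}
H^*(M^T,\Z)\text{ has no $p$-torsion.}
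\end{equation}

This situation is inherited by fixed sets. Let $S\subset T$ be a closed subgroup, $L$ the identity component of its centralizer in $U$, and $N$ a component of $M^S$. Then $N$ is a Hamiltonian $L$-manifold with moment map $\mu|_N$. It satisfies (\ref{tf}), because $N^T$ is a union of components of $M^T$. The Weyl chamber $B_L$ of $L$ maps properly to $B$ with finite fibers, and $\cA_N$ is the direct image of the sheaf on $B_L$ attached to $(N,L)$. So the cohomology of the summands in (\ref{loc}) can be computed on $B_L$.

\begin{lemma}\label{fan} Condition $(*)$ holds. There is a finite fan subdividing $B$ such that $\cA$ and $\cC$ are constant on each of its open cones.
\end{lemma}

\begin{proof} For generic $\xi\in\ft$, the function $\langle\mu,\xi\rangle$ is Morse--Bott with critical set $M^T$ and orientable negative bundles. It is perfect over $\Q$, and the rational spectral sequence of $M\times_TET\to BT$ degenerates [K, section 5]. By (\ref{tf}), the connecting maps in the Morse sequences have torsion-free targets, so they also vanish over $\Lambda$. Hence $H^*(M)$ is free, the spectral sequence degenerates over $\Lambda$, and the cohomology of each regular sublevel set is a free quotient of $H^*(M)$.

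The set $M_b=\{\langle\mu,b\rangle\le0\}$ is a decreasing intersection of such sublevel sets. Their ranks stabilize, so $H^*(M_b)$ is also a free quotient of $H^*(M)$. Now $Z_b=U\times_{U_b}M_b$ is a subbundle of the trivial bundle $M\times U/U_b$ over $U/U_b$. The Leray--Hirsch theorem gives $(*)$.

The sheaf $\cC$ is constant on each open face of $B$. The free module $H^*_T(Z_b)$ injects into $H^*_T(Z_b^T)$, by localization. So the kernel of $\cC_b\to\cA_b$ consists of the classes which vanish on the set of all $(y,wb)$ with $y\in M^T$, $w$ in the Weyl group, and $\langle\mu(y),wb\rangle\le0$. Since $\mu(M^T)$ is finite, it is enough to subdivide $B$ by finitely many hyperplanes.
\end{proof}

Thus $H^*_c(B,\cA)$ is computed by the cellular complex $C$, where $C^i$ is the sum of the stalks of $\cA$ on the $i$-dimensional cones. This is a finite complex of finitely generated free graded $R$-modules. For any $R$-module $Q$, the complex $C\otimes_RQ$ computes $H^*_c(B,\cA\otimes_RQ)$.

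The main point is that fixed components which miss the level contribute nothing to $E_2$. For a torus, a linear functional separates the image of such a component from $0$. For a nonabelian group there need be no such functional, and we argue differently.

\begin{proposition}\label{empty} If $\mu^{-1}(0)$ is empty, then the complex $C$ is contractible.
\end{proposition}

\begin{proof} By Nakayama's lemma, it is enough to show that $C\otimes_R\F_p$ is exact. Choose $n$ with $2p^n-2>\dim(M\times V)$. We use the Morava $K$-theory $K(n)$ at $p$, with $v_n$ set equal to 1 (see [R]). It is a complex oriented theory graded modulo $2p^n-2$, with coefficients $\F_p$, and its formal group law satisfies $[p](x)=x^{p^n}$. We take its \v Cech extension to compact spaces, for which there are Atiyah--Hirzebruch and Leray spectral sequences [S, section 5]. Put
$$\hat R=\F_p[[x_1,\dots,x_d]],\qquad I_m=(x_1^{m+1},\dots,x_d^{m+1}),$$
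so that $K(n)^*(ET_m/T)=\hat R/I_m$. Only the module structure over these rings is used, so $p=2$ is allowed.

Let $\cA_m$ be the Leray sheaf on $B$ with stalks $K(n)^*(Z_b\times_TET_m)$. By $(*)$, the spaces $Z_b\times_TET_m$ have torsion-free cohomology over $\Z_{(p)}$. Their Atiyah--Hirzebruch spectral sequences therefore degenerate, by comparison with complex cobordism. So $\cA_m$ has a finite filtration with associated graded sheaf $\cA\otimes_R\hat R/I_m$. It follows that $\cA_m$ is constant on the open cones, that its stalks are free over $\hat R/I_m$, and that $\cA_{m+1}/I_m=\cA_m$. By the choice of $n$,
$$\cA_0=\cA\otimes_R\F_p.$$
Taking the inverse limit on each cone gives a sheaf $\hat\cA$ with finitely generated free stalks over $\hat R$. Let $\hat C$ be its cellular complex. In the same way, $M\times V$ gives a sheaf $\hat\cC$, which maps onto $\hat\cA$.

We claim that $H^i(\hat C)=0$ for $i<d$. Let $i$ be minimal with $H^i(\hat C)\neq0$, and let $\fq\subset\hat R$ be an associated prime of this module. For a character $\chi$ and an integer $j\geq1$, the Euler class of $\chi^j$ is a unit times a power of the Euler class of $\chi$. So the characters with Euler class in $\fq$ form a saturated subgroup. In this theory, therefore, $S=S(\fq)$ is always a subtorus, and $\height\fq\ge d-\dim S$. The element $e$ in the localization theorem does not depend on $m$, so (\ref{loc}) holds for $\hat\cA$. By Lemma \ref{acyclic}, some component $N$ of $M^S$ satisfies
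$$H_c^{i-\height\fq}(B_L,\hat\cA_N\otimes k(\fq))\ne0.$$
The Lie algebra $\fs$ of $S$ is central in that of $L$. Hence $B_L=B'\times\fs$, and $\hat\cA_N$ is a quotient of the sheaf $\hat\cC_N$, which is pulled back from $B'$. For $v\in\fs$, the function $\langle\mu,v\rangle$ is constant on $N$. Choose a basis of $\fs$ for which all these constants are nonnegative. The fibers of $Z\cap(N\times V^S)\to B_L$ shrink in these directions, so Lemma \ref{monotone} gives $i-\height\fq\ge\dim S$. Thus $i\ge d$, as claimed.

Since $\mu^{-1}(0)$ is empty, $Z$ has a factor $[0,\infty)$. So for each $m$, the Leray spectral sequence with second page $H^*(\hat C/I_m)$ converges to
$$K(n)^*_c(Z\times_TET_m)=0.$$
Inverse limits of finite dimensional vector spaces are exact, and there are only $d+1$ columns. In the limit we obtain a spectral sequence with second page $H^*(\hat C)$ which converges to zero. By the claim it has at most one nonzero column, so $\hat C$ is exact. A finite exact complex of free modules is contractible. Hence $\hat C/I_0=C\otimes_R\F_p$ is exact.
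\end{proof}

The next statement holds for every compact connected group $U$.

\begin{proposition}\label{toral} Assume (\ref{tf}), and let $0$ be a regular value of $\mu$. Then $H_T^*(M,\Z_{(p)})\to H_T^*(F,\Z_{(p)})$ is onto if and only if no subgroup $(\Z/p)^2$ of $T$ fixes a point of $F=\mu^{-1}(0)$.
\end{proposition}

\begin{proof} We may assume $F\neq\emptyset$. Let $s$ be the largest rank of an elementary abelian $p$-subgroup of $T$ which fixes a point of $F$. Let $E_2^i$ be the first nonzero column of (\ref{leray}), $\fq$ an associated prime of it, and $S=S(\fq)$. By Lemma \ref{acyclic} and (\ref{loc}), some component $N$ of $M^S$ satisfies
$$H_c^{i-\height\fq}(B_L,\cA_N\otimes k(\fq))\ne0.$$
In particular $i\ge\height\fq$. By Proposition \ref{empty}, applied to $(N,L)$, the component $N$ meets $F$. The stabilizers on a regular level are finite, so $S$ is either trivial or elementary abelian of rank at most $s$. From (\ref{height}) we get
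$$i\ge\min(d,\,d-s+1).$$
If $s\le1$, then $i=d=k$, and the map is onto by Lemma \ref{image}.

Suppose $s\ge2$. Choose $S\simeq(\Z/p)^s$ in $T$ fixing a point $x\in F$, and let $P=N$ be the component of $M^S$ through $x$. It is symplectic, hence orientable. The map $d\mu_x:T_xM\to V$ is onto and $S$-equivariant, so $\mu:N\to V^S$ is a submersion at $x$. Proposition \ref{survive} applies with $c=0$ and $h=d-s+1$. It gives $E_\infty^{d-s+1}\ne0$. Since $d-s+1<k$, the map is not onto.
\end{proof}

{\it Proof of Theorem \ref{integral}.} (i) The set $M^T$ is the fixed set of a finite $p$-subgroup of $T$. The Smith inequality, the hypothesis on $M$, and rational perfection give
$$\dim H^*(M^T,\F_p)\le\dim H^*(M,\F_p)=\dim H^*(M,\Q)=\dim H^*(M^T,\Q).$$
So (\ref{tf}) holds. Since $H^*(U,\Z)$ has no $p$-torsion, two results of Borel apply [B1, B2]: the map $H^*(BT,\Z_{(p)})\to H^*(U/T,\Z_{(p)})$ is onto, and every elementary abelian $p$-subgroup of $U$ is conjugate to a subgroup of $T$. By the first and Leray--Hirsch, the Kirwan map for $T$ is a direct sum of shifted copies of the one for $U$. By the second, some stabilizer $U_x$, $x\in F$, contains $(\Z/p)^2$ if and only if some $(\Z/p)^2\subset T$ fixes a point of $F$. Now apply Proposition \ref{toral}.

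(ii) The integral map is onto if and only if it is onto after localization at each prime. A finite group has periodic cohomology if and only if it contains no subgroup $(\Z/p)^2$, for any $p$ [CE, Theorem XII.11.6]. \hfill$\square$

\medskip
{\bf Example 4.} Every finite subgroup of $SU(2)$ has periodic cohomology. So for $U=SU(2)$, integral surjectivity holds whenever $H^*(M,\Z)$ is torsion-free and $0$ is a regular value. This covers the projective spaces of binary forms of odd degree at least 3, where every stabilizer has even order. In particular, the integral cohomology of these quotient orbifolds vanishes in odd degrees. For the product of two such projective spaces, with $U=SU(2)\times SU(2)$, the stabilizers contain the center $\Z/2\times\Z/2$, and the integral Kirwan map is not onto.

\end{document}
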